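\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\R}{\mathcal R}
\newcommand{\Z}{\mathcal Z}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\vcd}{VC-dim}

\title{Unlabeled sample compression for complexes of oriented matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chepoi, Knauer, and Philibert proved that a complex of oriented matroids (COM) of VC-dimension $d$ has a proper labeled sample compression scheme of size $d$. We settle whether the labels can be dropped. They can for every COM that is a fiber of an oriented matroid, which extends Marc's theorem on oriented matroids and affine oriented matroids. In general they cannot. We construct an ample class of VC-dimension $d$ with no unlabeled scheme of size $d$, proper or not, and an ample class with no proper unlabeled scheme of any size. This disproves a conjecture of Moran and Warmuth. Together, the positive and negative results disprove the conjecture of Bandelt, Chepoi, and Knauer that every COM is a fiber of an oriented matroid.
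\end{abstract}

\maketitle

\section{Introduction}

\subsection{General setting}
A sample compression scheme, in the sense of Littlestone and Warmuth~\cite{LW}, keeps a few points of a labeled sample and recovers all the labels from them. A \emph{labeled} scheme keeps these points with their labels, and an \emph{unlabeled} scheme keeps only the points. The sample compression conjecture~\cite{FW} asks for schemes of size $O(d)$ for all classes of VC-dimension $d$. For classes with geometric structure one hopes for the sharpest form: a scheme that is unlabeled, has size $d$, and always returns a concept of the class.

\subsection{Related work}
For arbitrary classes, the bound $2^{O(d)}$ of Moran and Yehudayoff~\cite{MY} was recently lowered to $O(d^2\log^2d)$ by Cai et al.~\cite{Cai}. Chernikov~\cite{Che} obtained proper schemes of size $2^{O(d)}$ that use side information. Kuzmin and Warmuth~\cite{KW} conjectured that unlabeled schemes of size $d$ always exist. P\'alv\"olgyi and Tardos~\cite{PT} refuted this with a class that is not ample.

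Moran and Warmuth~\cite{MW} gave labeled schemes of size $d$ for ample classes and conjectured that these classes have unlabeled ones too. Chalopin, Chepoi, Moran, and Warmuth~\cite{CCMW} proved this for maximum classes. They asked whether every ample class has a \emph{representation map}, a kind of unique sink orientation that yields such a scheme. Further special cases are treated in~\cite{RR}.

\subsection{OMs and COMs}
Complexes of oriented matroids (COMs) generalize both oriented matroids (OMs) and ample classes~\cite{BCK}. The basic examples are the \emph{fibers} of OMs, which abstract the part of a hyperplane arrangement lying in an open polyhedron. Bandelt, Chepoi, and Knauer~\cite{BCK} conjectured that every COM arises in this way.

Our starting point is the theorem of Chepoi, Knauer, and Philibert~\cite{CKP} that every COM of VC-dimension $d$ has a proper labeled scheme of size $d$. Unlabeled schemes of size $d$ are known for affine hyperplane arrangements~\cite{BL}. Marc~\cite{Ma} constructed proper ones for OMs, affine OMs, and COMs with a corner peeling.

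\subsection{Unlabeled sample compression schemes}
A \emph{concept class} is a nonempty set $\C\subseteq\{-,+\}^U$ with $U$ finite. Sign vectors are ordered coordinatewise by $0<-$ and $0<+$, and $\underline S$ is the support of $S$. A \emph{realizable sample} is a vector $S\in\{-,0,+\}^U$ that lies below some concept.

\begin{definition}
An \emph{unlabeled scheme} of size $k$ for $\C$ is a pair of maps $(\alpha,\beta)$. The map $\alpha$ sends each realizable sample $S$ to a set $\alpha(S)\subseteq\underline S$ of size at most $k$. The map $\beta:2^U\to\{-,+\}^U$ satisfies $S\le\beta(\alpha(S))$ for all such $S$. The scheme is \emph{proper} if $\beta$ takes its values in $\C$.
\end{definition}

As in~\cite{CCMW,CKP,Ma}, no side information is allowed. An unlabeled scheme gives a labeled one of the same size, since the reconstructor may ignore the labels.

\subsection{Our results}
First we remove the labels from the theorem of~\cite{CKP} for all fibers.

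\begin{theorem}\label{thm:fiber}
If a COM of VC-dimension $d$ is a fiber of an OM, then its topes admit a proper unlabeled scheme of size $d$.
\end{theorem}

This contains Marc's results for OMs and affine OMs, and it requires no corner peeling. Under the conjecture of~\cite{BCK} it would apply to every COM. However, its conclusion fails already for ample classes.

\begin{theorem}\label{thm:size}
For every even $d\ge84$ there is an ample class of VC-dimension $d$ with no unlabeled scheme of size $d$, proper or not.
\end{theorem}

For proper schemes, allowing a larger size does not help.

\begin{theorem}\label{thm:proper}
There is an ample class with no proper unlabeled scheme of any size.
\end{theorem}

A representation map gives an unlabeled scheme whose size is the VC-dimension~\cite{CCMW}. So Theorems~\ref{thm:fiber} and~\ref{thm:size} have the following consequence.

\begin{corollary}
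There is an ample class that has no representation map and is not the set of topes of a fiber of any OM. In particular, not every COM is a fiber of an OM.
\end{corollary}

\section{Preliminaries}

We write $Y+e$ and $Y-e$ for $Y\cup\{e\}$ and $Y\setminus\{e\}$. A \emph{pattern} on $Y$ is an element of $\{-,+\}^Y$, and $\C|Y$ is the set of restrictions to $Y$ of the concepts of $\C$.

\subsection{OMs and their fibers}
We follow~\cite{BLSWZ} for OMs and~\cite{BCK} for COMs, and COMs are assumed simple. A \emph{fiber} of an OM $\M$ on $V\sqcup U$ consists of the restrictions to $U$ of the covectors with a prescribed restriction to $V$. After contracting and reorienting elements of $V$, we may assume that the prescribed signs are all $+$. Then $\M$ has no loops, and the topes of the fiber form the class
\begin{equation}\label{eq:fiber}
\C=\{T|U:\ T\text{ is a tope of }\M\text{ and }T_v=+\text{ for all }v\in V\}.
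\end{equation}
Besides composition and strong elimination, we use three standard facts.

\begin{itemize}
\item[(O1)] \emph{Orthogonality and conformality}~\cite[Chapter 3]{BLSWZ}. For a vector $X$ and a covector $Y$, the products $X_eY_e$ either all vanish or take both signs. If $X_e\ne0$, then some circuit $C\le X$ has $C_e\neq0$.

\item[(O2)] \emph{Lexicographic extensions and liftings}~\cite[Section 7.2]{BLSWZ}. Fix an ordered set $A$ of elements of an OM $\N$ and a pattern $b$ on $A$. There is an extension of $\N$ by an element $f$ in which each cocircuit $Y$ meeting $A$ extends to a cocircuit with $Y_f=b_hY_h$, where $h$ is the first element of $\underline Y\cap A$. Dually, there is an OM $\widehat\N$ with $\widehat\N/g=\N$ in which each circuit $C$ meeting $A$ extends to a circuit with $C_g=b_hC_h$, where $h$ is the first element of $\underline C\cap A$.

\item[(O3)] \emph{Farkas' lemma and programming duality}~\cite{Bl}, \cite[Section 3.4 and Theorem 10.1.13]{BLSWZ}. Consider an OM on $A\sqcup\{f,g\}$ and a pattern $S$ on $A$. Call a covector $Y$ \emph{feasible} if $Y_g=+$ and $Y|A\le S$. Call a vector $X$ \emph{feasible} if $X_f=-$ and $X|A\le S$. A feasible covector exists unless some circuit $C$ has $C_g=+$, $C_f=0$, and $C|A\le S$. If a feasible covector and a feasible vector both exist, they can be chosen so that their supports do not meet in $A$.
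\end{itemize}

\subsection{Ample classes}
A set $Y$ is \emph{shattered} by $\C$ if $\C|Y=\{-,+\}^Y$. The family of shattered sets is denoted by $\Sh(\C)$. A \emph{$Y$-cube} is a set of $2^{|Y|}$ concepts that agree outside $Y$. Let $\mathrm{Cu}(\C)$ be the family of sets $Y$ for which $\C$ contains a $Y$-cube. The sandwich lemma states that
\[|\mathrm{Cu}(\C)|\le|\C|\le|\Sh(\C)|.\]
Equality on either side forces equality on both, and then $\C$ is called \emph{ample}~\cite{La,BR,BCDK}; see also~\cite[Theorem 3.1]{CCMW}. If $\C$ is ample, then so is every $\C|Y$. Ample classes are the tope sets of the COMs whose faces are all cubes.

\section{Auxiliary results}

\subsection{Building ample classes}

\begin{lemma}\label{lem:count}
\leavevmode
\begin{itemize}
\item[(i)] If $\mathcal X\subseteq\mathrm{Cu}(\C)$ and $|\mathcal X|\ge|\C|$, then $\C$ is ample and $\Sh(\C)=\mathcal X$.
\item[(ii)] Suppose that adding one concept to an ample class $\C$ creates a $Y$-cube with $Y\notin\Sh(\C)$. Then the new class is ample, and $Y$ is its only new shattered set.
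\item[(iii)] For $i=1,\dots,m$, let $(\C^i_k)_k$ be increasing chains of ample classes on disjoint universes. For any nonempty finite set $K$ of index vectors, the class $\bigcup_{k\in K}\prod_i\C^i_{k_i}$ is ample. It shatters exactly the sets $\sigma_1\cup\dots\cup\sigma_m$ such that, for some $k\in K$, we have $\sigma_i\in\Sh(\C^i_{k_i})$ for all $i$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) is immediate from the sandwich lemma, and (ii) follows from (i). In (iii) we may assume that $K$ is closed downwards. The class is then the disjoint union of the products $\prod_i(\C^i_{k_i}\setminus\C^i_{k_i-1})$ with $k\in K$, where a term before the start of a chain is empty. The listed sets all support cubes. They are partitioned in the same way by the differences $\Sh(\C^i_{k_i})\setminus\Sh(\C^i_{k_i-1})$, and corresponding parts have equal sizes. Now apply (i).
\end{proof}

\begin{definition}[Flags and tight sets]
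A \emph{flag} is an increasing chain $(\C_k)_k$ of ample classes with $\vcd(\C_k)\le k$. A set $Y$ of size $k$ is \emph{tight} if $\C_k$ shatters $Y$ and $\C_{k-1}$ shatters all proper subsets of $Y$.
\end{definition}

If $Y$ is tight, the ample class $\C_{k-1}|Y$ has $2^k-1$ shattered sets. It therefore misses exactly one pattern, which we denote by $\mu(Y)$.

\subsection{The bijection lemma}
The next lemma is a form of the correspondence between compression and unique sink orientations~\cite{SW,CCMW}. It applies to improper schemes as well.

\begin{lemma}\label{lem:bij}
Let $(\alpha,\beta)$ be an unlabeled scheme for $\C$, and let $Y\subseteq U$. Assume one of the following:
\begin{itemize}
\item[(a)] $Y$ is shattered;
\item[(b)] $\C|Y$ misses exactly one pattern $\mu$, and the scheme has size less than $|Y|$.
\end{itemize}
Put $\varphi(\sigma)=\beta(\sigma)|Y$ for $\sigma\subseteq Y$, except that $\varphi(Y)=\mu$ in case (b). For all disjoint $\rho,A\subseteq Y$, the map $\sigma\mapsto\varphi(\rho\cup\sigma)|A$ is a bijection from $2^A$ to $\{-,+\}^A$. In particular:
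\begin{itemize}
\item[(i)] in case (b), $\beta(\sigma)$ differs from $\mu$ somewhere on $Y\setminus\sigma$, for every $\sigma\subsetneq Y$;
\item[(ii)] if $\rho\subseteq Y$, if $e,f\in Y\setminus\rho$ are distinct, and if $\beta(\rho+e)_f\ne\beta(\rho)_f$, then $\beta(\rho+f)_e=\beta(\rho)_e$.
\end{itemize}
\end{lemma}

\begin{proof}
We use induction on $|\rho|$. Let $\rho=\varnothing$. If $A$ is shattered, every pattern on $A$ is a realizable sample and is compressed to a subset of $A$. Otherwise we are in case (b) with $A=Y$, and every pattern other than $\mu$ is compressed to a proper subset of $Y$. In both cases the map is surjective, hence bijective.

Now let $\rho=\rho'+x$ with $x\notin\rho'$. By the statement for $(\rho',A+x)$, each pattern on $A$ equals $\varphi(\rho'\cup\sigma)|A$ for exactly two sets $\sigma\subseteq A+x$. By the statement for $(\rho',A)$, exactly one of them avoids $x$. So exactly one contains $x$, as required.

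For (i), take $\rho=\sigma$ and $A=Y\setminus\sigma$, and compare the images of $\varnothing$ and $A$. For (ii), taking $A=\{e\}$ and $A=\{f\}$ gives $\beta(\rho+e)_e\ne\beta(\rho)_e$ and $\beta(\rho+f)_f\ne\beta(\rho)_f$. If (ii) failed, both $\beta(\rho+e)$ and $\beta(\rho+f)$ would be opposite to $\beta(\rho)$ on $\{e,f\}$. This contradicts injectivity for $A=\{e,f\}$.
\end{proof}

\section{The scheme for fibers}

In this section we prove Theorem~\ref{thm:fiber} for the class $\C$ of~\eqref{eq:fiber}.

\subsection{The main idea}
In the realizable case, a sample defines a polyhedron in the fiber. Move its walls slightly inwards, minimize a generic linear function, and keep the sample points whose walls pass through the optimal vertex. The signs of the dual solution recover their labels. Optimization was used for compression in~\cite{BL,Ma}. Here the walls of the fiber move much further than those of the sample, so that the reconstructor can also recover which walls of the fiber are active.

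\subsection{Optimal bases}
Add to $\M$ a set $W$ of parallel copies of the elements of one basis. Order $F=W\sqcup V\sqcup U$ so that $W$ comes first, then $V$, then $U$. Let $\N$ be the lexicographic extension by $f$ given by $W$ with all signs $+$. By a \emph{basis} we mean a basis of $\N$ contained in $F$.

Every cocircuit of $\N\setminus f$ meets $W$, so it extends with a nonzero sign at $f$. Hence for each basis $B$ there is a circuit $X^B$ with support $B+f$ and $X^B_f=-$. Every circuit with sign $-$ at $f$ has this form. By orthogonality with the fundamental cocircuits of $W$, the circuit $X^W$ is positive on $W$.

For $h\in B$, let $Y^{B,h}$ be the cocircuit that vanishes on $B-h$ and whose sign at $h$ is $-$ if $h\in W$ and $X^B_h$ otherwise. Let $T^B$ be the composition of these cocircuits in increasing order of $h$. It is a tope, and it depends only on $B$.

Given a realizable sample $S$, put $A=W\cup V\cup\underline S$. Let $\bar S$ be the pattern on $A$ that extends $S|\underline S$ by $+$ on $W\cup V$. Let $b$ be the pattern that equals $-$ on $W$ and $\bar S$ on $A\setminus W$.

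\begin{definition}[Optimal bases]
A basis $B\subseteq A$ is \emph{optimal} for $S$ if:
\begin{itemize}
\item[(B1)] $X^B$ agrees with $\bar S$ on $B$;
\item[(B2)] for every $e\in A\setminus B$, the circuit $C$ with $\underline C\subseteq B+e$ and $C_e=\bar S_e$ satisfies $b_hC_h=-$, where $h$ is the first element of $\underline C$.
\end{itemize}
\end{definition}

Let $\N_S$ be the lifting by $g$, given by (O2) for $A$ and $b$, of the restriction of $\N$ to $A+f$. Let $B\subseteq A$ be any basis, and let $Y$ be a covector of $\N_S$ that vanishes on $B$ and has $Y_g=+$. Such a covector exists because $B+g$ is a basis of $\N_S$. With $e,C,h$ as in (B2), orthogonality of $Y$ and the lift of $C$ gives
\begin{equation}\label{eq:slack}
Y_e\,\bar S_e=-b_hC_h\neq0.
\end{equation}

\begin{lemma}\label{lem:exist}
Every realizable sample has an optimal basis.
\end{lemma}

\begin{proof}
Apply (O3) to $\N_S$ and $\bar S$. The lift of $X^W$ is a feasible vector. Suppose there is no feasible covector. Then some circuit $C\le\bar S$ of $\N\setminus f$ lifts with $C_g=+$. Its first element $h$ has $b_h=C_h=\bar S_h$, so $h\notin W$. As $W$ comes first, $C$ avoids $W$. Thus $C$ is a circuit of $\M$ lying below a tope that realizes $S$, which contradicts orthogonality.

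So there are a feasible covector $Y$ and a feasible vector $X$ whose supports do not meet in $A$. Deleting the coordinate $g$ from $X$ gives a vector of $\N$. By (O1) it lies above some circuit $X^B$. Then $B\subseteq A$ satisfies (B1), and $Y$ vanishes on $B$. Since $Y|A\le\bar S$, equation~\eqref{eq:slack} gives (B2).
\end{proof}

\begin{lemma}\label{lem:tope}
If $B$ is optimal for $S$, then $T^B|U\in\C$, $S\le T^B|U$, and $\C$ shatters $B\cap U$.
\end{lemma}

\begin{proof}
By (B1), $Y^{B,h}_h=b_h$ for all $h\in B$. Let $e\in V\cup\underline S$. If $e\in B$, then $T^B_e=b_e=\bar S_e$. Otherwise take $C$ and $h$ as in (B2). Since $b_eC_e=+$, we have $h\ne e$. A cocircuit $Y^{B,h'}$ is nonzero at $e$ exactly when $h'\in\underline C$. Hence, by orthogonality,
\[T^B_e=Y^{B,h}_e=-b_hC_hC_e=\bar S_e.\]
This proves the first two assertions.

For $e\in V$, the cocircuit that determines $T^B_e$ is indexed by $e$ or by an earlier element, so its index lies in $W\cup V$. We can therefore reverse any of the cocircuits $Y^{B,h}$ with $h\in B\cap U$ without changing the composition on $V$. The resulting topes realize all patterns on $B\cap U$.
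\end{proof}

\begin{lemma}\label{lem:unique}
If $B$ is optimal for $S$, $B'$ is optimal for $S'$, and $B\cap U=B'\cap U$, then $B=B'$.
\end{lemma}

\begin{proof}
Suppose $B\neq B'$. Both bases lie in the set $A$ of the sample $S$, and they differ only within $W\cup V$. In $\N_S$, take covectors $Y$ and $Y'$ that vanish on $B$ and $B'$ respectively and are positive at $g$.

For $e\in W\cup V$, the element $h$ in (B2) also lies in $W\cup V$, where $b$ does not depend on the sample. So (B2) and~\eqref{eq:slack} show that $Y$ is positive on $B'\setminus B$ and that $Y'$ is positive on $B\setminus B'$.

Strong elimination of $g$ between $Y$ and $-Y'$ gives a covector $Z$ with $Z_g=0$. It is negative on $B\setminus B'$, positive on $B'\setminus B$, and zero on $B\cap B'$. We may regard $Z$ as a covector of $\N_S/g$. By (B1), the circuits $X^B$ and $X^{B'}$ are positive on $B\setminus B'$ and $B'\setminus B$ respectively. Orthogonality with $X^B$ gives $Z_f=-$, while orthogonality with $X^{B'}$ gives $Z_f=+$, a contradiction.
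\end{proof}

\subsection{The unlabeled compression scheme}
\mbox{}

\smallskip\noindent\textbf{Compression.} Given $S$, choose an optimal basis $B$ by Lemma~\ref{lem:exist}, and put $\alpha(S)=B\cap U$.

\smallskip\noindent\textbf{Reconstruction.} Given $\sigma$ in the image of $\alpha$, take a basis $B$ that is optimal for some sample and has $B\cap U=\sigma$. Put $\beta(\sigma)=T^B|U$. On all other sets, let $\beta$ return any concept of $\C$.

\smallskip\noindent\textbf{Correctness.} By Lemma~\ref{lem:unique}, the reconstructor finds the basis chosen by the compressor. By Lemma~\ref{lem:tope}, $S\le\beta(\alpha(S))\in\C$. The set $\alpha(S)\subseteq\underline S$ is shattered, so it has at most $d$ elements. This proves Theorem~\ref{thm:fiber}.\qed

\section{The counterexamples}

\subsection{The main idea}
Lemma~\ref{lem:bij} imposes local constraints on any reconstructor of optimal size. We build a flag $\C_1\subseteq\dots\subseteq\C_5$ for which these constraints encode an unsatisfiable 2-CNF formula, provided that the reconstructor takes prescribed values on twenty pairs. We then combine many copies of the flag, so that the prescribed values must occur in some copy. The plan of turning a relative obstruction into an absolute one by the pigeonhole principle comes from the non-partitionable Cohen--Macaulay complex of Duval, Goeckner, Klivans, and Martin~\cite{DGKM}. They glue copies along a subcomplex, whereas we use products in order to preserve ampleness.

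\subsection{One side of the construction}
A \emph{side} is a linearly ordered set consisting of a first element $z_-$, a number of consecutive \emph{blocks}, and a last element $z_+$. Each block has four elements
\[a_-\prec c\prec a_+\prec x.\]
We write a pattern on a block in the order $(x\,|\,a_+\,c\,a_-)$. For a block, we put
\[L=\{a_+,c,a_-\},\qquad \rho_r=\{c,a_r\}\quad(r\in\{-,+\}).\]
We also fix the following patterns on $L$:
\[H=\{{-}{-}{-},\ {+}{-}{-},\ {+}{+}{-},\ {+}{+}{+}\},\qquad u_+={-}{+}{-},\qquad u_-={+}{-}{+}.\]
Note that $u_r$ and three members of $H$ form a $\rho_r$-cube.

A \emph{window} is a block, or a pair of consecutive elements not lying in a common block. Any two consecutive elements lie in a window, and two windows share at most one element. We identify a pattern on a window with the concept on the side that extends it by $+$ before the window and by $-$ after it.

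An \emph{inversion} of a pattern is a pair $e\prec f$ with signs $(-,+)$. A pattern without inversions is \emph{monotone}. A concept obtained from a window has all its inversions in that window. Hence nonmonotone patterns on different windows give different concepts.

Let $o$ be the concept that is $+$ only at $z_-$. Put $P_0=\{o\}$, and let $P_1$ be the class of all monotone concepts. For a window $I$, a \emph{type} $s\in\{-,+\}$, and $k\in\{2,3,4\}$, let $P_k(I,s)$ consist of $P_1$ and the following patterns on $I$. If $I$ is a pair, take all four patterns. If $I$ is a block, take:
\begin{itemize}
\item for $k=2$, the patterns $(-|w)$ with $w\ne u_s$ and $(+|w)$ with $w\in H$;
\item for $k=3$, all patterns except $(+|{-}{-}{+})$;
\item for $k=4$, all patterns.
\end{itemize}
Only $P_2$ depends on the type.

These sets of patterns are nested, and each contains all monotone patterns on $I$. The $k$th set is an ample class on $I$ that shatters exactly the sets of size at most $k$. For a block and $k=2$, this follows from Lemma~\ref{lem:count}(iii), because the path $H$ avoids $u_s$; the other cases are clear. By Lemma~\ref{lem:count}(i), $P_0\subseteq\dots\subseteq P_4$ is therefore a flag. For $k\geq2$, the sets in $\Sh(P_k)\setminus\Sh(P_{k-1})$ are the $k$-subsets of $I$.

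Every nonempty subset of $I$ is tight in this flag. For $r\in\{-,+\}$, the definitions give the following missing patterns, for whichever of these sets lie in $I$:
\begin{itemize}
\item[(M1)] $\mu(\{z_r\})=r$;
\item[(M2)] $\mu(\{e,f\})=(-,+)$ for $e\prec f$; in particular $\mu(\rho_r)_{a_r}=r$ and $\mu(\{c,x\})_x=+$;
\item[(M3)] $\mu(\rho_r+x)$ has sign $+$ at $x$ and sign $-r$ at $a_r$;
\item[(M4)] $\mu(L)=u_s$, which has sign $-s$ at $a_{-s}$;
\item[(M5)] for a block $I$, $\mu(I)$ has sign $+$ at $x$ and sign $-r$ at $a_r$.
\end{itemize}

We need a second, shorter flag. Let $\omega_r$ be the constant concept with value $r$. Put $M_0=\{o\}$. Let $M_1$ consist of $\omega_-$, $\omega_+$, and the patterns $(-|{-}{-}{-})$ and $(+|w)$, $w\in H$, on every block. This is a path through $o$ that changes each coordinate once. Obtain $M_2$ by adding the patterns $(-|w)$, $w\in H$, on every block. By Lemma~\ref{lem:count}(ii), $M_0\subseteq M_1\subseteq M_2$ is a flag, and the pairs shattered by $M_2$ are the pairs $\{x,e\}$ with $e\in L$, in every block. Every concept of $M_2$ lies in some $P_2(I,s)$, with $I$ independent of $s$.

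\subsection{The flag}
Let $U$ be the disjoint union of a side with two blocks $I_1,I_2$ and a side with four blocks $I'_1,\dots,I'_4$. When both sides occur together, primes refer to the second. To the pair $(I_j,I'_k)$ we assign two types $s_{jk}$ and $t_{jk}$:
\begin{equation}\label{eq:types}
(s_{1k})_{k=1}^4=(-,+,-,+),\qquad (s_{2k})_{k=1}^4=(-,-,+,+),\qquad t_{1k}=-,\qquad t_{2k}=+.
\end{equation}
Every other pair $(I,I')$ of windows, one from each side, gets the types $s=t=+$.

For $k=4,5$, define
\[\C_k=\bigcup_{(I,I')}\ \bigcup_{\substack{0\le i,i'\le4\\ i+i'\le k}}P_i(I,s)\times P'_{i'}(I',t),\]
where $s,t$ are the types of $(I,I')$. For $k=1,2,3$, start from
\[\mathcal B_k=\bigcup_{\substack{0\le i,i'\le2\\ i+i'\le k}}M_i\times M'_{i'},\]
and put $\C_1=\mathcal B_1$. To define $\C_2$ and $\C_3$, consider a block of either side and a sign $r$. Let $\omega_r$ and $z_r$ belong to the \emph{opposite} side, and let $\omega^*_r$ be $\omega_r$ with the sign at $z_r$ reversed. Both $\omega_r$ and $\omega_r^*$ lie in $P_1\cap M_1$ on that side. Listing the side of the block first, form the three concepts
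\begin{equation}\label{eq:three}
\big((+|u_r),\,\omega_r\big),\qquad\big((+|u_r),\,\omega^*_r\big),\qquad\big((-|u_r),\,\omega_r\big).
\end{equation}
Obtain $\C_2$ by adding the first concept to $\mathcal B_2$, for all blocks and all $r$. Obtain $\C_3$ by adding all three concepts to $\mathcal B_3$, for all blocks and all $r$.

Finally, let $\R$ consist of the twelve pairs $\rho_r$, over all six blocks, and the eight pairs $\{c,c'\}$, where $c$ and $c'$ are taken from a block of each side. Thus $|\R|=20$.

\begin{lemma}\label{lem:flag}
The classes $\C_1,\dots,\C_5$ form a flag with the following properties.
\begin{itemize}
\item[(i)] Every $5$-set $Y\cup Y'$ with $Y\subseteq I$ and $Y'\subseteq I'$ is tight. Its missing pattern is $(\mu(Y),\mu(Y'))$, computed in the two sides with the types of $(I,I')$.
\item[(ii)] Every pair in $\R$ is tight.
\item[(iii)] The triples $\rho_r+x$, $\{c,c',x\}$, and $\{c,c',x'\}$ are tight, and their missing patterns have sign $-$ at $x$, $x$, and $x'$ respectively. The triple $\rho_r+z_r$, with $z_r$ on the opposite side, is tight, and its missing pattern has sign $-r$ at $z_r$.
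\end{itemize}
\end{lemma}

\begin{proof}
The classes $\mathcal B_k$ form a flag by Lemma~\ref{lem:count}(iii). Adding the concepts~\eqref{eq:three} in order creates cubes on $\rho_r$, $\rho_r+z_r$, and $\rho_r+x$. These sets are new, since $M_2$ does not shatter $\rho_r$, and they are distinct for different blocks and signs. By Lemma~\ref{lem:count}(ii), $\C_2$ and $\C_3$ are ample, of VC-dimension at most $2$ and $3$.

Now let $k\in\{4,5\}$, and write $\Delta_i=P_i\setminus P_{i-1}$ with $\Delta_0=P_0$. The class $\C_k$ is the disjoint union of the products $\Delta_i\times\Delta'_{i'}$ with $i+i'\le k$, under the following conventions. A factor of index at least $2$ is taken once for each window of its side. The types of $(I,I')$ are used when $i,i'\ge2$, and the type $+$ is used otherwise. The last convention is valid because, when one index is at most $1$, the other takes both values $2$ and $3$, and $\Delta_2\cup\Delta_3$ does not depend on the type.

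For $i\ge2$, $|\Delta_i|$ is the number of $i$-subsets of the window. For $i\le1$, it is the number of $i$-subsets of the side. So $|\C_k|$ equals the number of sets $\sigma\cup\sigma'$ of size at most $k$ in which $\sigma$ and $\sigma'$ each lie in a window of their side. Each such set supports a cube in $P_{|\sigma|}\times P'_{|\sigma'|}\subseteq\C_k$. By Lemma~\ref{lem:count}(i), $\C_k$ is ample and shatters exactly these sets.

The inclusions $\C_1\subseteq\C_2\subseteq\C_3$ and $\C_4\subseteq\C_5$ are clear. We have $M_2\times M'_2\subseteq\C_4$. The concepts~\eqref{eq:three} lie in $P_3\times P'_1$ or $P_1\times P'_3$. Hence $\C_3\subseteq\C_4$, and we have a flag.

All the tightness claims follow from the shattered sets just described. In (i), both $Y$ and $Y'$ are nonempty. The class $\C_4$ contains $P_{|Y|-1}\times P'_{|Y'|}$ and $P_{|Y|}\times P'_{|Y'|-1}$, which together realize every pattern on $Y\cup Y'$ except $(\mu(Y),\mu(Y'))$. This identifies the missing pattern. In (iii), $\C_2$ contains a $\rho_r$-cube with sign $+$ at $x$ and sign $r$ at $z_r$. It also contains a $\{c,c'\}$-cube with sign $+$ at $x$ and at $x'$. The missing patterns must have the opposite signs there.
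\end{proof}

\subsection{The obstruction lemma}
From now on, tight sets and missing patterns refer to the flag $(\C_k)$.

\begin{lemma}\label{lem:obstruction}
No map $\gamma:2^U\to\{-,+\}^U$ satisfies all of the following conditions.
\begin{itemize}
\item[(G1)] If $Y$ is a tight $5$-set and $\sigma\subsetneq Y$, then $\gamma(\sigma)$ differs from $\mu(Y)$ somewhere on $Y\setminus\sigma$.
\item[(G2)] If $\rho+e+f$ is a $4$-subset of a tight $5$-set, $|\rho|=2$, and $\gamma(\rho+e)_f\ne\gamma(\rho)_f$, then $\gamma(\rho+f)_e=\gamma(\rho)_e$.
\item[(G3)] If $\rho\in\R$ and $\rho+e$ is a tight triple, then $\gamma(\rho)_e\ne\mu(\rho+e)_e$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that $\gamma$ exists. We compute the missing patterns of $5$-sets by Lemma~\ref{lem:flag}(i) and (M1)--(M5).

\medskip\noindent\textbf{Step 1: the values on $\R$.}
Take a block $I$ of either side and a sign $r$, and let $z_r$ lie on the opposite side. By (G3) and Lemma~\ref{lem:flag}(iii), $\gamma(\rho_r)$ has sign $+$ at $x$ and sign $r$ at $z_r$. On $(x,z_r,a_{-r})$, the pattern $\mu(I+z_r)$ is $(+,r,r)$. So (G1) gives
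\begin{equation}\label{eq:v1}
\gamma(\rho_r)_{a_{-r}}=-r.
\end{equation}
Let $e\prec f$ be consecutive elements of the opposite side. On $(x,e,f)$, the pattern $\mu(\rho_r+x+e+f)$ is $(+,-,+)$. By (G1), $\gamma(\rho_r)$ has no inversion at $e,f$. It is thus monotone on the opposite side. Since it has sign $r$ at $z_r$, we get
\begin{equation}\label{eq:v2}
\gamma(\rho_r)_e=r\quad\text{for every $e$ on the opposite side.}
\end{equation}
In the same way, (G1) for the sets $L+e+f$ shows that
\begin{equation}\label{eq:v3}
\gamma(L)\text{ is monotone on the opposite side.}
\end{equation}

Next take one block from each side. By (G3), $\gamma(\{c,c'\})$ has sign $+$ at $x$ and at $x'$. On $(x,x',a_r)$, the pattern $\mu(\{x,c,a_r,c',x'\})$ is $(+,+,-r)$. By (G1) and the symmetric argument,
\begin{equation}\label{eq:v4}
\gamma(\{c,c'\})_{a_r}=\gamma(\{c,c'\})_{a'_r}=r\qquad(r\in\{-,+\}).
\end{equation}

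\medskip\noindent\textbf{Step 2: one clause for each pair of blocks.}
Let $(I,I')$ be a pair of blocks with types $s,t$. We claim that
\begin{equation}\label{eq:clause}
\gamma(L)_{c'}=s\qquad\text{or}\qquad\gamma(L')_c=t.
\end{equation}
Write $a=a_s$, $\bar a=a_{-s}$, $b=a'_t$, and $\bar b=a'_{-t}$. Assume that $\gamma(L)_{c'}\ne s$. All sets below lie in $I\cup I'$, so (G1) and (G2) apply to them.
\begin{enumerate}
\item By~\eqref{eq:v1} and~\eqref{eq:v2}, $\gamma(\{a,c\})$ has sign $-s$ at $\bar a$ and sign $s$ at $c'$. Apply (G2) with $\rho=\{a,c\}$, $e=\bar a$, $f=c'$. It gives $\gamma(\{a,c,c'\})_{\bar a}=-s$.
\item On $(\bar a,b)$, the pattern $\mu(L\cup\{c',b\})$ is $(-s,t)$. So (G1) gives $\gamma(\{a,c,c'\})_b=-t$.
\item By~\eqref{eq:v4}, $\gamma(\{c,c'\})$ has sign $s$ at $a$ and sign $t$ at $b$. Apply (G2) with $\rho=\{c,c'\}$, $e=a$, $f=b$. It gives $\gamma(\{c,c',b\})_a=s$.
\item On $(a,\bar b)$, the pattern $\mu(\{a,c\}\cup L')$ is $(s,-t)$. So (G1) gives $\gamma(\{c,c',b\})_{\bar b}=t$.
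\item By~\eqref{eq:v1} and~\eqref{eq:v2}, $\gamma(\{c',b\})$ has sign $-t$ at $\bar b$ and sign $t$ at $c$. Apply (G2) with $\rho=\{c',b\}$, $e=c$, $f=\bar b$. It gives $\gamma(L')_c=t$.
\end{enumerate}
This proves~\eqref{eq:clause}.

\medskip\noindent\textbf{Step 3: the clauses are inconsistent.}
Index $L,c,L',c'$ by their blocks, and put $\xi_k=\gamma(L_1)_{c'_k}$ and $\eta_k=\gamma(L_2)_{c'_k}$. By~\eqref{eq:v3}, the sequences $\xi$ and $\eta$ are monotone. Also by~\eqref{eq:v3}, $\gamma(L'_k)$ cannot have signs $(-,+)=(t_{1k},t_{2k})$ on $(c_1,c_2)$. Hence~\eqref{eq:clause} gives
\[\xi_k=s_{1k}\quad\text{or}\quad\eta_k=s_{2k}\qquad(k=1,2,3,4).\]
By~\eqref{eq:types}, the case $k=1$ says that one of the sequences starts with $-$, so it is constantly $-$. The case $k=4$ says that one of them ends with $+$, so it is constantly $+$. If $\xi\equiv-$ and $\eta\equiv+$, the case $k=2$ fails. If $\xi\equiv+$ and $\eta\equiv-$, the case $k=3$ fails.
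\end{proof}

\subsection{No scheme of size $d$}

\begin{proof}[Proof of Theorem~\ref{thm:size}]
Write $d=2m+2$ with $m\ge41$. On $m$ disjoint copies $U_1,\dots,U_m$ of $U$, define
\[\Z=\bigcup_{\substack{1\le k_1,\dots,k_m\le5\\ k_1+\dots+k_m\le d}}\C_{k_1}\times\dots\times\C_{k_m}.\]
By Lemma~\ref{lem:count}(iii), $\Z$ is ample and $\vcd(\Z)\le d$.

Call $Y=Y_1\cup\dots\cup Y_m$ \emph{critical} if $|Y|=d+1$ and each $Y_i\subseteq U_i$ is a tight set of size between $2$ and $5$. Consider a pattern on a critical set $Y$ that differs from $\mu(Y_i)$ on $Y_i$. It is realized in the product with $k_i=|Y_i|-1$ and $k_j=|Y_j|$ for $j\ne i$. Since $Y$ is not shattered, $\Z|Y$ misses exactly the pattern $(\mu(Y_1),\dots,\mu(Y_m))$. Critical sets exist by Lemma~\ref{lem:flag}, so $\vcd(\Z)=d$.

Suppose that $(\alpha,\beta)$ is an unlabeled scheme of size $d$ for $\Z$. Then Lemma~\ref{lem:bij}(b) applies to every critical set. Identify a point $\boldsymbol\rho=(\rho^1,\dots,\rho^m)$ of the grid $\R^m$ with the union of the pairs $\rho^i\subseteq U_i$. Call $i$ \emph{bad at} $\boldsymbol\rho$ if there is an $e\in U_i$ such that $\rho^i+e$ is a tight triple and
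\[\beta(\boldsymbol\rho)_e=\mu(\rho^i+e)_e.\]

At most two indices are bad at any point. Indeed, three bad indices with witnesses $e_1,e_2,e_3$ would give a critical set $\boldsymbol\rho+e_1+e_2+e_3$. Its missing pattern would agree with $\beta(\boldsymbol\rho)$ on $\{e_1,e_2,e_3\}$, contrary to Lemma~\ref{lem:bij}(i).

Hence there are at most $2\cdot20^m$ pairs $(\boldsymbol\rho,i)$ with $i$ bad at $\boldsymbol\rho$. Each such pair determines the line through $\boldsymbol\rho$ in direction $i$. The grid has $m\cdot20^{m-1}>2\cdot20^m$ axis-parallel lines. So some line, say in direction $i$, has no point at which $i$ is bad. Let $\pi$ be the union of the $m-1$ pairs that are fixed along this line, and put
\[\gamma(\sigma)=\beta(\sigma\cup\pi)|U_i\qquad(\sigma\subseteq U_i).\]
By the choice of the line, $\gamma$ satisfies (G3). For every tight $5$-set $Y\subseteq U_i$, the set $Y\cup\pi$ is critical. Parts (i) and (ii) of Lemma~\ref{lem:bij} therefore give (G1) and (G2). This contradicts Lemma~\ref{lem:obstruction}.
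\end{proof}

\subsection{No proper scheme of any size}

\begin{proof}[Proof of Theorem~\ref{thm:proper}]
Let $\D\subseteq Q=\{-,+\}^E$ be a class given by Theorem~\ref{thm:size}, and let $n=|\D|+1$. On disjoint copies $E_1,\dots,E_n$ of $E$, define
\[\mathcal W=\bigcup_{i=1}^n\D^{\,i-1}\times Q\times\D^{\,n-i}.\]
This class is ample by Lemma~\ref{lem:count}(iii). Suppose that it has a proper unlabeled scheme $(\alpha,\beta)$, of any size.

Identify the points of the grid $\Sh(\D)^n$ with subsets of $E_1\cup\dots\cup E_n$. Since the scheme is proper, at each point $\boldsymbol\sigma$ there is at most one $i$ with $\beta(\boldsymbol\sigma)|E_i\notin\D$. The grid has $|\D|^n$ points and $n|\D|^{n-1}>|\D|^n$ axis-parallel lines. So on some line, say in direction $i$, we always have $\beta(\boldsymbol\sigma)|E_i\in\D$. Let $\pi$ be the union of the sets fixed along this line, and put $\gamma(\sigma)=\beta(\sigma\cup\pi)|E_i$ for $\sigma\subseteq E_i$. Then $\gamma$ maps $\Sh(\D)$ into $\D$.

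The set $E_i\cup\pi$ is shattered by $\mathcal W$. By Lemma~\ref{lem:bij}(a), for every $Y\subseteq E_i$ the map $\sigma\mapsto\gamma(\sigma)|Y$ is injective on $2^Y$. It sends $\Sh(\D)\cap2^Y$ into $\D|Y$. These two sets have the same size because $\D|Y$ is ample, so the map between them is onto. Thus every realizable sample $S$ of $\D$ satisfies $S\le\gamma(\sigma)$ for some shattered set $\sigma\subseteq\underline S$. This is an unlabeled scheme of size $\vcd(\D)$ for $\D$, contrary to Theorem~\ref{thm:size}.
\end{proof}

\section{Conclusion}
The theorem of~\cite{CKP} remains true without labels for fibers of OMs. For general COMs it has no proper unlabeled analogue, whatever size is allowed. For improper schemes we have proved only the lower bound $d+1$, and we do not know whether all COMs have improper unlabeled schemes of size $O(d)$. Our examples are ample, so they have labeled schemes of size $d$ and do not contradict the sample compression conjecture.

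We have not tried to minimize the dimension $84$. It would be interesting to find the least dimension of a counterexample, and the least amount of side information that can replace the labels for all COMs.

\end{document}
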